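\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LO}{\mathcal{L}^{<}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sharp bounds on the topology of line transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the space of line transversals to $n$ pairwise disjoint open convex sets in $\R^d$ can have nonzero homology in dimension $i\ge1$ exactly when $d\ge i+3$ and $n\ge i+4$. For $n\le d+1$ we find all homotopy types of the space of transversals in a given order. We also prove that for pairwise disjoint compact convex sets in $\R^3$, every connected component of transversals is contractible.
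\end{abstract}

\maketitle

\section{Introduction}

Given a finite family $F$ of nonempty convex sets in $\R^d$, write $\LL(F)$ for the space of its \emph{line transversals}, the lines that meet all members of $F$. Our main result is the following.

\begin{theorem}\label{t:main}
Let $d,n\ge2$ and $i\ge1$. There is a family $F$ of $n$ pairwise disjoint open convex sets in $\R^d$ with $H_i(\LL(F))\neq0$ if and only if
\[ d\ge i+3\qquad\text{and}\qquad n\ge i+4. \]
\end{theorem}

\noindent
Homology is singular, with coefficients in any nonzero abelian group. Thus the components of $\LL(F)$ are always acyclic when $d\le3$ or $n\le4$, and this already fails for five sets in $\R^4$.

The examples come from a universality theorem. If $F=(K_1,\dots,K_n)$, let $\LO(F)$ be the space of \emph{ordered transversals}, the directed lines that meet $K_1,\dots,K_n$ in this order.

\begin{theorem}\label{t:univ}
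Let $k\ge1$, $d\ge k+2$ and $n\ge k+3$. For every open set $U\subseteq\R^k$ there is a family $F$ of $n$ pairwise disjoint bounded open convex sets in $\R^d$ such that $\LL(F)$ and $\LO(F)$ are homotopy equivalent to $U$.

Moreover, if $4\le n\le d+1$, the homotopy types of the spaces $\LO(F)$, for $n$ pairwise disjoint open convex sets in $\R^d$, are exactly those of the open subsets of $\R^{n-3}$.
\end{theorem}

\noindent
These two theorems suggest that for larger $n$ one obtains just the open subsets of $\R^{d-2}$. This is false: the first integral homology group of an open subset of $\R^3$ is torsion-free, but we have the following.

\begin{theorem}\label{t:torsion}
There is a finite family $F$ of pairwise disjoint open convex sets in $\R^5$ such that $H_1(\LO(F);\Z)$ has an element of order two.
\end{theorem}

\noindent
Finally, we settle the case of compact sets in three dimensions.

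\begin{theorem}\label{t:compact}
If $F$ is a finite family of at least two pairwise disjoint compact convex sets in $\R^3$, then every connected component of $\LL(F)$ is contractible.
\end{theorem}

The vanishing part of Theorem~\ref{t:main} comes from two projections with convex fibers. One records the direction of a transversal (Section~\ref{s:rays}), and the other records cross-ratios of points along it (Section~\ref{s:ratios}). For the examples, we give $d$ convex sets whose transversal directions locally form the exterior of a ball, and cut this exterior with one more convex set (Section~\ref{s:carve}). Theorems~\ref{t:torsion} and~\ref{t:compact} are proved in Sections~\ref{s:twist} and~\ref{s:compact}.

\subsection{Context and motivation}

Topological versions of Helly's theorem bound the Helly number of a set system in terms of the homology of its intersections~\cite{CGG,GPPTW,Mon}. To apply them to line transversals one must control the homology of $\LL(F)$. For disjoint balls, the directions of the ordered transversals form a convex set, as shown by Borcea, Goaoc and Petitjean~\cite{BGP}.

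Cheong, Goaoc and Holmsen~\cite{CGH22,CGH24} proved that the components of $\LL(F)$ are acyclic for arbitrary disjoint open convex sets in $\R^3$. They conjectured the same in every dimension, and asked in~\cite{CGH22} whether their theorem holds for compact sets. Theorem~\ref{t:compact} answers this question.

The conjecture was disproved by Jiang and Tancer~\cite{JT}, who obtained $H_i(\LL(F))\ne0$ with $3i+4$ sets in $\R^{3i+3}$. Their examples start in dimension six, and their homotopy types are not determined there. Theorem~\ref{t:main} decides the remaining dimensions four and five, lowers the parameters to $i+4$ sets in $\R^{i+3}$, and shows that neither can be lowered further.

\section{Background}\label{s:back}

Let $F=(K_1,\dots,K_n)$, $n\ge2$, be pairwise disjoint convex sets, either all open or all compact. The order in which a directed transversal meets them is locally constant. Hence $\LL(F)$, as well as its directed version, is a topological disjoint union of spaces $\LO(F')$, where $F'$ is a renumbering of $F$.

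We write points of $\R^d$ as $(x,t)\in\R^{d-1}\times\R$, choosing coordinates so that $t$ is positive on $K_2-K_1$. Every ordered transversal then has the form $t\mapsto(a+tv,t)$. We identify it with $(a,v)\in\R^{2d-2}$ and call $v$ its \emph{direction}. Let $T(F)\subseteq\R^{d-1}$ be the set of directions of ordered transversals.

For $i\ne j$, the convex set $K_j-K_i$ misses the origin, so it cannot contain both a positive and a negative multiple of $(v,1)$. The order along a transversal therefore depends only on $v$. It follows that the fiber of $\LO(F)$ over $v\in T(F)$ is the intersection of the projections of the $K_j$ along $(v,1)$, which is convex.

We will also use the projective map
\[ \varphi(x,t)=(x/t,\,-1/t),\qquad t>0. \]
It preserves convexity and disjointness, and it takes the line $(a,v)$ to the line $(v,-a)$ without changing the order of its points.

The next standard fact plays the role of the Vietoris--Begle theorem in \cite{CGH22,CGG}.

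\begin{lemma}\label{l:fibers}
Let $W\subseteq\R^p\times\R^q$ be open and let $\pi$ be the projection to $\R^p$. If the fibers of $\pi|_W$ are convex, then $\pi:W\to\pi(W)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Since $W$ is open, there are constant local sections. A partition of unity combines them into a global section, onto which $W$ deformation retracts along segments in the fibers.
\end{proof}

In particular, $\LO(F)\simeq T(F)$ when the sets are open.

Alexander duality~\cite[Section~6.2]{Spa} states that for a nonempty open set $O\subseteq\R^m$, the group $\tilde H_i(O)$ is isomorphic to the reduced \v Cech cohomology of $\mathbb S^m\setminus O$ in dimension $m-1-i$. Thus $H_i(O)=0$ for $i\ge m\ge1$. Also, $H_1(O;\Z)$ is torsion-free for $m=3$, since first integral \v Cech cohomology always is. We need one more consequence.

\begin{lemma}\label{l:dual}
Let $O\subseteq\R^m$ be open, $m\ge1$. If every point outside $O$ is the origin of a ray disjoint from $O$, then $\tilde H_i(O)=0$ for $i\ge m-1$. If moreover $m=2$, the components of $O$ are contractible.
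\end{lemma}

\begin{proof}
The rays join every point of $\mathbb S^m\setminus O$ to $\infty$, so this set is connected, and duality applies. A planar domain with trivial $H_1$ is homeomorphic to the plane.
\end{proof}

\section{Building rays of non-transversal directions}\label{s:rays}

The path-building lemma of~\cite{CGH22} combines Helly's theorem with the order along a transversal in $\R^3$. Summation by parts makes this idea work in every dimension.

\begin{lemma}\label{l:rays}
Let $F$ consist of $n\ge2$ pairwise disjoint open convex sets in $\R^d$, and let $v\notin T(F)$. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] Some closed halfspace with $v$ on its boundary is disjoint from $T(F)$.
\item[(ii)] There are indices $i_1<\dots<i_r$, with $2\le r\le d$, and linear forms $g_1,\dots,g_{r-1}$ on $\R^d$ that vanish at $(v,1)$ and satisfy
\begin{equation}\label{e:cert}
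\sum_{j=1}^{r-1}g_j(y_{j+1}-y_j)>0\qquad\text{for all }y_1\in K_{i_1},\dots,y_r\in K_{i_r}.
\end{equation}
\end{enumerate}
In both cases, $v$ is the origin of a ray disjoint from $T(F)$.
\end{lemma}

\begin{proof}
Let $C$ be the set of $u\in\R^{d-1}$ such that each $K_{j+1}-K_j$ contains a positive multiple of $(u,1)$. It is open and convex, and it contains $T(F)$. If $v\notin C$, we get (i) and hence a ray.

Suppose $v\in C$. A transversal with direction $v$ would be ordered, so there is none. By Helly's theorem, applied to the projections along $(v,1)$, some $r\le d$ members $K_{i_1},\dots,K_{i_r}$ have no transversal with direction $v$. The open convex set $\prod_jK_{i_j}$ then misses the linear subspace
\[ \{(y+s_j(v,1))_{j=1}^r : y\in\R^d,\ s_1,\dots,s_r\in\R\}. \]
So some linear form $\sum_jf_j(y_j)$ is positive on the product and zero on the subspace. The second condition says that $\sum_jf_j=0$ and that $f_j(v,1)=0$ for all $j$. The forms $g_j=f_{j+1}+\dots+f_r$ now satisfy (ii).

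There is a nonzero $w\in\R^{d-1}$ with $g_j(w,0)\le0$ for all $j$. Indeed, there are at most $d-1$ forms $g_j(\cdot,0)$. Either they have a nonzero common zero, or they form a basis of the dual space and we can give each the value $-1$. Suppose that $v+sw\in T(F)$ with $s\ge0$. Then we can choose $y_j\in K_{i_j}$ with $y_{j+1}-y_j=\lambda_j(v+sw,1)$ and $\lambda_j>0$. The sum in~\eqref{e:cert} equals $s\sum_j\lambda_jg_j(w,0)\le0$, a contradiction.
\end{proof}

\section{Recording cross-ratios}\label{s:ratios}

Let $P(F)$ be the space of tuples $(y_1,\dots,y_n)\in\prod_jK_j$ whose points lie on a line in this order.

\begin{lemma}\label{l:ratios}
Let $F$ consist of $n\ge2$ pairwise disjoint open convex sets in $\R^d$. Then $\LO(F)\simeq P(F)$. This space is contractible if $n=2$, and homotopy equivalent to an open subset of $\R^{n-3}$ if $n\ge3$.
\end{lemma}

\begin{proof}
Writing $y_j=(a+t_jv,t_j)$ identifies $P(F)$ with an open subset of $\LO(F)\times\R^n$ whose fibers are nonempty products of intervals. Lemma~\ref{l:fibers} gives the first claim. For $n=2$ we have $P(F)=K_1\times K_2$.

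Let $n\ge3$, and consider the open convex cones $\hat K_j=\{\lambda(y,1):\lambda>0,\ y\in K_j\}$ in $\R^{d+1}$. Put $\tau_2=1$. Let $W$ be the open set of all $(\tau_3,\dots,\tau_{n-1},p,q)$ such that $\tau_2<\tau_3<\dots<\tau_{n-1}$ and
\[ p\in\hat K_1,\qquad q\in\hat K_n,\qquad p+\tau_jq\in\hat K_j\quad(2\le j\le n-1). \]
For fixed $\tau$ these conditions are convex in $(p,q)$. By Lemma~\ref{l:fibers}, $W$ is homotopy equivalent to an open subset of $\R^{n-3}$.

The rays spanned by $p$, the vectors $p+\tau_jq$, and $q$ determine a point of $P(F)$. Conversely, take a point of $P(F)$ and write $y_j=(1-\theta_j)y_1+\theta_jy_n$. It arises in this way exactly from
\[ p=\lambda(y_1,1),\qquad q=\mu(y_n,1),\qquad \tau_j=\frac\lambda\mu\cdot\frac{\theta_j}{1-\theta_j}, \]
where $\lambda>0$ is arbitrary and $\mu$ is determined by $\tau_2=1$. Hence $W$ is homeomorphic to $P(F)\times(0,\infty)$.
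\end{proof}

\section{Carving the set of directions}\label{s:carve}

In~\cite{CGH22} and~\cite{JT}, some of the sets confine the transversals to a hyperbolic paraboloid, or to a product of such surfaces, and a last convex set selects among them. We keep the last step, but replace the first by a construction with parabolic cylinders.

Let $d\ge3$, and identify $\R^{d-1}$ with $E=\{x\in\R^d:\sum_jx_j=0\}$. For $j=1,\dots,d$, define
\begin{equation}\label{e:K}
K_j=\{(x,t)\in E\times\R:\ x_j>(t-j)^2,\ \ |x|^2+(t-j)^2<1/4\}.
\end{equation}
These are bounded open convex sets, and they lie in the disjoint slabs $|t-j|<1/2$. Let $c\in E$ be given by $c_j=d+1-2j$, and let $D\subset E$ be the closed ball with center $c$ and radius $|c|$. Its boundary $S$ is a $(d-2)$-sphere through the origin.

\begin{lemma}\label{l:ball}
There is an open ball $V\subset E$ centered at the origin such that $T(K_1,\dots,K_d)\cap V=V\setminus D$.
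\end{lemma}

\begin{proof}
The function $t\mapsto a_j+tv_j-(t-j)^2$ attains its maximum at $t_j=j+v_j/2$, with value
\[ m_j=a_j+jv_j+v_j^2/4. \]
As $a,v\in E$, we have
\begin{equation}\label{e:sum}
\sum_jm_j=\tfrac14\left(|v-c|^2-|c|^2\right).
\end{equation}
A transversal has all $m_j>0$, so its direction is outside $D$.

Conversely, let $v\notin D$. There is a unique $a\in E$ for which all $m_j$ are equal, and by~\eqref{e:sum} they are then positive. So the point $(a+t_jv,t_j)$ satisfies the first inequality in~\eqref{e:K}. It tends to $(0,j)$ as $v\to0$, so it satisfies the second one when $v$ is small.
\end{proof}

\begin{lemma}\label{l:carve}
For every open set $U\subseteq\R^{d-2}$ there is a nonempty open convex set $K_{d+1}\subseteq\{t>d+1\}$, on which $x/t$ is bounded, such that $T(K_1,\dots,K_{d+1})\simeq U$.
\end{lemma}

\begin{proof}
Identify $U$ with a homeomorphic copy that is open in $S\cap V$, and put
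\[ G=\{v\in V:\ \langle v-c,z-c\rangle<|c|^2\text{ for all }z\in S\setminus U\}. \]
This set is convex, and it is open because $S\setminus U$ is compact. It contains $U$ and the nonempty set $V\cap\operatorname{int}D$.

Write the points outside $D$ as $c+r(z-c)$ with $z\in S$ and $r>1$. If $z\notin U$, no such point is in $G$. If $z\in U$, the values of $r$ that give a point of $G$ form a nonempty interval. So $G\setminus D\simeq U$ by Lemma~\ref{l:fibers}.

Now let $\Gamma=\{\lambda(v,1):\lambda>0,\ v\in G\}$ and
\[ K_{d+1}=\{y=(x,t):\ t>d+1,\ \ y-\overline{K_1}\subset\Gamma\}. \]
This set is convex and open, and $x/t$ is bounded on it because $G$ is bounded. A line with direction $v\in G$ enters $K_{d+1}$ for large $t$. Conversely, a line that meets both $K_1$ and $K_{d+1}$ has its direction in $G$. By Lemma~\ref{l:ball}, $T(K_1,\dots,K_{d+1})=G\setminus D$.
\end{proof}

\section{Wrapping up the open case}

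\begin{proof}[Proof of Theorem~\ref{t:univ}]
First let $d=k+2$ and $n=k+3$, and apply $\varphi$ to the family of Lemma~\ref{l:carve}. The resulting family $F$ consists of bounded open convex sets in disjoint horizontal slabs. Every transversal, directed upwards, is ordered. Hence $\LL(F)$ is homeomorphic to $\LO(F)$, and $\LO(F)\simeq U$.

The transversals form a bounded subset of $\R^{2d-2}$. We can therefore increase $n$ without changing them, by appending large open boxes in new horizontal slabs. To increase $d$, multiply every set by an open cube $Q$. The sets still lie in disjoint slabs, and $P(F)$ is replaced by $P(F)\times Q\times Q$. By Lemma~\ref{l:ratios} the homotopy type is unchanged.

The second assertion follows from the first, with $k=n-3$, and from Lemma~\ref{l:ratios}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Number $F$ in any way. For $i\ge d-2$ we have $H_i(\LO(F))\cong H_i(T(F))=0$ by Lemmas~\ref{l:dual} and~\ref{l:rays}. For $i\ge n-3$ the same group vanishes by Lemma~\ref{l:ratios}. So both inequalities are necessary. For sufficiency, apply Theorem~\ref{t:univ} to $U=\R^{i+1}\setminus\{0\}$.
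\end{proof}

\section{Twisting a tube of transversals}\label{s:twist}

To prove Theorem~\ref{t:torsion}, we build a Klein bottle of transversals whose meridian is linked with a set of non-transversal lines.

Identify $\R^4$ with the space of complex polynomials $x(X)$ of degree at most one. A non-horizontal line in $\R^4\times\R$ is then a complex polynomial $w(t,X)$ of degree at most one in each variable. Its position at height $s$ is $w[s]=w(s,\cdot)$, and its direction is $\partial_tw$. We give $w$ coordinates in $\CC^4$ using the basis
\[ t-X,\qquad (t+\ii)(X+\ii),\qquad tX+1,\qquad (t-\ii)(X-\ii). \]
For $q=(u,\xi)\in\CC^2$, let
\[ A(q)=(u,\xi,0,0),\qquad B(q)=(0,0,\bar u^2,2\ii\bar u\bar\xi). \]
For a unit complex number $z$ and a real number $s$, let
\[ E_z=\CC\times\R z,\qquad V_z=\{0\}\times\R\ii z\times\CC^2,\qquad f_{z,s}(x)=\im\frac{x(s)}{z(s+\ii)^2}. \]
All linear and quadratic forms below are real.

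\begin{lemma}\label{l:algebra}
Let $|z|=1$.
\begin{enumerate}
\item[(a)] The map $q\mapsto A(q)[s]$ is an isomorphism from $E_z$ onto $\ker f_{z,s}$.
\item[(b)] Let $s_1<\dots<s_6$, and let $\eta_1,\dots,\eta_6$ be alternating signs. For every nonzero $y\in V_z$ there is a $j$ with $\eta_jf_{z,s_j}(y[s_j])<0$.
\item[(c)] There are $s_1<\dots<s_6$, alternating signs $\eta_j$ and linear forms $\tau_j$ on $\CC^2$ such that, for each triple $(s,\eta,\tau)=(s_j,\eta_j,\tau_j)$, the quadratic form
\[ Q(q)=\eta f_{z,s}\bigl(B(q)[s]+\tau(q)\,\partial_tA(q)\bigr) \]
is positive definite on $E_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $q=(u,\sigma z)$ with $\sigma\in\R$. The polynomial $A(q)[s]$ takes the value $\sigma z(s+\ii)^2$ at $X=s$. So it lies in $\ker f_{z,s}$, and it is zero only if $\sigma=u=0$. Both spaces have dimension three.

(b) The function
\[ R(s)=(s^2+1)^2f_{z,s}(y[s])=\im\bigl(y(s,s)\,\bar z\,(s-\ii)^2\bigr) \]
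is a polynomial of degree at most four. Its divided difference at $s_1,\dots,s_6$ is therefore zero, and it is a combination of the $R(s_j)$ with coefficients of alternating signs. If $\eta_jR(s_j)\ge0$ for all $j$, it follows that all $R(s_j)$ vanish, so $R=0$. Then $y(s,s)\bar z(s-\ii)^2$ is a real polynomial divisible by $(s-\ii)^2$, so it equals $\sigma(s^2+1)^2$ with $\sigma$ real. Hence $y=(0,\sigma z,0,0)$, and $y\in V_z$ forces $y=0$.

(c) Let $\kappa=z(s+\ii)^2/(s^2+1)$, a unit complex number. For $q=(u,\sigma z)$ we compute
\begin{align*}
m(q)&:=f_{z,s}(\partial_tA(q))=\frac{\im(u\bar\kappa)-\sigma}{s^2+1},\\
b(q)&:=f_{z,s}(B(q)[s])=\im\bigl(\bar\kappa\bar u\,(\bar u+2\ii\sigma\bar\kappa)\bigr).
\end{align*}
If $m(q)=0$, then $2\ii\sigma\bar\kappa=u\bar\kappa^2-\bar u$, and so $b(q)=\im(\bar\kappa^3)|u|^2$. Suppose $\im(\bar\kappa^3)$ is nonzero, with sign $\eta$. Then $\eta b$ is positive definite on $\ker m$, so $\eta b+Cm^2$ is positive definite on $E_z$ for large $C$. We take for $\tau$ any linear extension of $C\eta m$ to $\CC^2$.

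As $s$ runs through $\R$, the argument of $\bar\kappa^3$ runs monotonically through an open interval of length $6\pi$. So $\im(\bar\kappa^3)$ changes sign at least five times, which provides $s_1,\dots,s_6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:torsion}]
Positive definiteness in (c) survives small changes of $z$ and $s$. We can thus cover the unit circle by finitely many closed arcs $J$, each with six triples $(s_j,\eta_j,\tau_j)$ that satisfy (c) for all $z\in J$. We may assume that all the numbers $s_j$, over all arcs, are distinct. Each triple will give one member of $F$.

Choose $\delta>0$ so that the intervals $(s_j-\delta,s_j+\delta)$, over all arcs, are disjoint. By (b) and compactness, we can also require the following for every arc $J$ and every $z\in J$:
\begin{itemize}
\item[($\dagger$)] if $|t_j-s_j|<\delta$ and $\nu_j$ is a linear form with $\|\nu_j-\eta_jf_{z,s_j}\|<\delta$ for $j=1,\dots,6$, then no $y\in V_z$ has $\nu_j(y[t_j])>0$ for all $j$.
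\end{itemize}

\medskip
\emph{Supporting halfspaces.} Let $\Phi=A+\varepsilon B$ with $\varepsilon>0$ small. Fix an arc $J$ and one of its triples $(s,\eta,\tau)$. Let $z\in J$, and let $p\in\CC\times\{0\}$ with $|p|\le1$. The linear map
\[ E_z\to\R^4,\qquad q\mapsto(d\Phi_p(q))[s+\varepsilon\tau(p)] \]
is within $O(\varepsilon)$ of the map in (a). Its image is therefore the kernel of a linear form $\nu_{p,z}=\eta f_{z,s}+O(\varepsilon)$, which we choose continuous in $(p,z)$. Define
\[ G_{p,z}(q)=\nu_{p,z}\bigl((\Phi(q)-\Phi(p))[s+\varepsilon\tau(q)]\bigr),\qquad q\in\CC^2. \]
Then $G_{p,z}(p)=0$, and the differential of $G_{p,z}$ at $p$ vanishes on $E_z$. On $E_z$, the polynomial $G_{p,z}$ is the sum of an affine function, of $\varepsilon Q$, and of a polynomial with coefficients $O(\varepsilon^2)$. These estimates are uniform in $(p,z)$.

Fix $\varepsilon$ so small that the following hold for all triples and all $(p,z)$: the Hessian of $G_{p,z}|_{E_z}$ is positive definite on the closed unit ball, $\|\nu_{p,z}-\eta f_{z,s}\|<\delta$, and $\varepsilon\|\tau\|<\delta$. By strict convexity,
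\begin{equation}\label{e:pos}
G_{p,z}(u,0)>0\qquad\text{whenever }|u|\le1\text{ and }(u,0)\ne p.
\end{equation}

\medskip
\emph{A slow half-twist.} Let $\gamma$ be a smooth simple closed curve of large length $\Lambda$ in the open unit disk of $\CC$. Parameterize it by arc length $\lambda$, and let $N(\lambda)$ be its unit normal. Put $z(\lambda)=e^{\pi\ii\lambda/\Lambda}$ and
\[ \Psi(\lambda,r,\sigma)=\bigl(\gamma(\lambda)+rN(\lambda),\ \sigma z(\lambda)\bigr). \]
For small $r$ and $\sigma$ these points form a $3$-manifold $M\subset\CC^2$. We have $\Psi(\lambda+\Lambda,r,\sigma)=\Psi(\lambda,r,-\sigma)$. So for small $\rho>0$, the points with $r^2+\sigma^2=\rho^2$ form a Klein bottle $\Sigma$ inside the unit ball.

Let $p_\lambda=(\gamma(\lambda),0)$. Near $p_\lambda$, the manifold $M$ has the parameterization $(u,\sigma)\mapsto(u,\sigma\tilde z(u))$, where $\tilde z(\gamma(\lambda')+rN(\lambda'))=z(\lambda')$. Its first derivative at $p_\lambda$ is an isometry onto $E_{z(\lambda)}$. Because $\sigma=0$ there, its only nonzero second derivatives are the mixed ones in $u$ and $\sigma$. These have size at most $\pi/\Lambda$, whatever the curvature of $\gamma$.

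For a triple of the arc $J$, let $I_J=\{\lambda\in[0,\Lambda]:z(\lambda)\in J\}$. For $\lambda\in I_J$, write $\nu_\lambda$ and $G_\lambda$ for the form and the function attached to $(p_\lambda,z(\lambda))$. Then $p_\lambda$ is a critical point of $G_\lambda|_M$, and the Hessian there differs from that of $G_\lambda|_{E_{z(\lambda)}}$ by $O(1/\Lambda)$. Fix $\gamma$ so long that all these Hessians are positive definite.

By compactness of $I_J$, there is an $r_0>0$ such that $G_\lambda(q)>0$ for all $\lambda\in I_J$ and all $q\in M$ with $0<|q-p_\lambda|<r_0$. By~\eqref{e:pos}, the functions $G_\lambda$ have a common positive lower bound on the points of $\gamma\times\{0\}$ at distance at least $r_0/2$ from $p_\lambda$. Hence, if $\rho$ is small enough, we have for every triple
\begin{equation}\label{e:klein}
G_\lambda>0\text{ on }\Sigma\qquad\text{for all }\lambda\in I_J.
\end{equation}

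\medskip
\emph{The family.} For each arc $J$ and each of its triples $(s,\eta,\tau)$, put into $F$ the set
\[ K=\{(x,t):\ |t-s|<\delta,\ \ \nu_\lambda(x-\Phi(p_\lambda)[t])>0\text{ for all }\lambda\in I_J\}. \]
It is convex, and it is open because $I_J$ is compact. These sets lie in disjoint horizontal slabs, and we number them from bottom to top. By~\eqref{e:klein}, for $q\in\Sigma$ the line $\Phi(q)$ meets $K$ at height $s+\varepsilon\tau(q)$. So $\Phi(\Sigma)\subset\LO(F)$.

On the other hand, consider
\[ Z=\bigcup_{\lambda\in[0,\Lambda]}\bigl(\Phi(p_\lambda)+V_{z(\lambda)}\bigr)=\bigcup_{\lambda\in[0,\Lambda]}\{\gamma(\lambda)\}\times\R\ii z(\lambda)\times\CC^2. \]
This is a properly embedded submanifold of $\CC^4$, without boundary and of codimension two. Suppose $\Phi(p_\lambda)+y$ is a transversal, with $y\in V_{z(\lambda)}$. It meets the six sets of an arc containing $z(\lambda)$, which contradicts ($\dagger$). So $\LO(F)$ misses $Z$, and linking with $Z$ modulo two is a homomorphism $H_1(\LO(F);\Z)\to\Z/2$.

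Let $\alpha$ be the image under $\Phi$ of the meridian $\lambda=0$ of $\Sigma$. It bounds the disk $\{\Phi(\Psi(0,r,\sigma)):r^2+\sigma^2\le\rho^2\}$. The first two coordinates show that this disk meets $Z$ only at its center, and transversally. So $[\alpha]\ne0$. Moving the meridian once around $\Sigma$ reverses its orientation, so $2[\alpha]=0$.
\end{proof}

\section{Passing to compact sets}\label{s:compact}

In this section $F$ consists of at least two pairwise disjoint compact convex sets in $\R^3$. Write $X^\varepsilon$ for the open $\varepsilon$-neighborhood of a set $X$, and let $F^\varepsilon=(K_1^\varepsilon,\dots,K_n^\varepsilon)$. Call a compact subset of $\R^N$ \emph{nearly contractible} if it has arbitrarily small contractible open neighborhoods in $\R^N$.

For small $\varepsilon$, the sets $\LO(F^\varepsilon)\subset\R^4$ are open and bounded. Each contains the closures of those with smaller $\varepsilon$, and their intersection is $\LO(F)$. Let $C$ be a component of $\LO(F)$, and let $C_\varepsilon$ be the component of $\LO(F^\varepsilon)$ that contains it. A nested intersection of compact connected sets is connected, so $\bigcap_\varepsilon\overline{C_\varepsilon}=C$. By Lemmas~\ref{l:fibers}, \ref{l:dual} and~\ref{l:rays}, each $C_\varepsilon$ is contractible. Hence \emph{$C$ is nearly contractible}. For a family in the plane, the same argument shows that $\LO(F)$ has at most one component.

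Near contractibility does not imply contractibility, as the topologist's sine curve shows. The next two lemmas exclude such behavior.

\begin{lemma}\label{l:sector}
Suppose the ordered transversals to $F$ do not all lie in one plane. Then there is a $\theta>0$ such that, for all small $\varepsilon$, every boundary point $v$ of $T(F^\varepsilon)$ is the apex of an infinite sector of angle $\theta$ disjoint from $T(F^\varepsilon)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:rays} to $F^\varepsilon$ and $v$. In case (i), and in case (ii) with $r=2$, we get a halfplane. So let $r=3$, and normalize $\|g_1\|+\|g_2\|=1$.

There is an $R$, independent of the small number $\varepsilon$, such that $|y_2-y_1|/|y_3-y_2|\in[1/R,R]$ for points $y_1,y_2,y_3$ in three distinct members of $F^\varepsilon$. By~\eqref{e:cert}, we have $v+w\notin T(F^\varepsilon)$ whenever
\[ (\lambda g_1+g_2)(w,0)\le0\qquad\text{for all }\lambda\in[1/R,R]. \]
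The forms $(\lambda g_1+g_2)(\cdot,0)$ fill a segment in a fixed bounded part of the dual plane. If this segment is at distance at least $c>0$ from the origin, the vectors $w$ above contain a sector whose angle is bounded below in terms of $c$ and $R$.

If the lemma fails, this distance tends to zero along some sequence with $\varepsilon\to0$. Pass to a subsequence on which the indices are constant and $v$, $g_1$, $g_2$ and the minimizing $\lambda$ converge. In the limit $v\in T(F)$, and $\lambda g_1+g_2$ vanishes both on $\R^2\times\{0\}$ and at $(v,1)$. So $g_2=-\lambda g_1$ and $g_1\ne0$, and~\eqref{e:cert} becomes
\[ (1+\lambda)g_1(y_2)\ge g_1(y_1)+\lambda g_1(y_3)\qquad\text{for all }y_j\in K_{i_j}. \]
On a transversal with direction $v$, the form $g_1$ has a constant value $c_0$. Taking two of the three points on this line, we see that $g_1\le c_0$ on $K_{i_1}$ and $K_{i_3}$, and $g_1\ge c_0$ on $K_{i_2}$. Every ordered transversal must then lie in the plane $g_1=c_0$, a contradiction.
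\end{proof}

\begin{lemma}\label{l:null}
For every $\delta>0$, only finitely many components of $\LO(F)$ have diameter greater than $\delta$.
\end{lemma}

\begin{proof}
If the ordered transversals lie in one plane, there is at most one component. Assume they do not, and fix a square that contains $T(F^\varepsilon)$ for all small $\varepsilon$.

Consider a strip of width $2b$ in the plane of directions, parallel to a side of the square. Suppose that the projections of $m$ components meet both of its boundary lines. For small $\varepsilon$ these projections lie in distinct components of $T(F^\varepsilon)$. Each of those contains a simple polygonal arc that crosses the strip. The $m$ arcs are disjoint, and they cut out of the strip $m-1$ bounded regions, all inside the square.

In each region, some segment of the middle line of the strip joins the two bounding arcs. This segment contains a boundary point $v$ of $T(F^\varepsilon)$. The sector at $v$ from Lemma~\ref{l:sector}, truncated at radius $b$, misses the arcs and so stays in the region. Hence $(m-1)\theta b^2/2$ is at most the area of the square, and $m$ is bounded.

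There are finitely many such strips with the property that every subset of the square of diameter greater than $\delta/2$ has points on both sides of one of them. So only finitely many components have a $v$-projection of diameter greater than $\delta/2$. We may assume that $F$ lies in $\{t>0\}$. The same argument for $\varphi(F)$ then handles the $a$-projection.
\end{proof}

The last ingredient is a classical extension argument from the theory of retracts, which we include for completeness.

\begin{lemma}\label{l:retract}
Let $C\subset\R^N$ be compact. If every point of $C$ has arbitrarily small nearly contractible neighborhoods in $C$, then $C$ is a retract of a neighborhood in $\R^N$.
\end{lemma}

\begin{proof}
We first prove the following.
\begin{itemize}
\item[($*$)] For every $\varepsilon>0$ there is a $\delta=\delta(\varepsilon)>0$, and for every $\eta>0$ there is an $\eta'=\eta'(\varepsilon,\eta)>0$, such that any map from the boundary of a simplex to $C^{\eta'}$ with image of diameter less than $\delta$ extends to a map from the simplex to $C^\eta$ with image of diameter less than $\varepsilon$.
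\end{itemize}
Cover $C$ by the relative interiors of finitely many nearly contractible sets $Y_l\subseteq C$ of diameter less than $\varepsilon$, and let $3\delta$ be a Lebesgue number of this cover. Choose contractible open sets $O_l$ of diameter less than $\varepsilon$ with $Y_l\subset O_l\subset C^\eta$. Then choose $\eta'<\delta$ with $Y_l^{\eta'}\subset O_l$ for all $l$. The image of a map as in ($*$) lies in some $O_l$, where the map extends.

Next we claim that for every $\varepsilon>0$ there is a $\beta\in(0,\varepsilon)$ with this property: for every $\eta>0$, some map $C^\beta\to C^\eta$ fixes $C$ pointwise and moves all points by less than $\varepsilon$. Choose $\varepsilon/2=\varepsilon_N>\dots>\varepsilon_0>0$ with $2\varepsilon_{j-1}\le\delta(\varepsilon_j)$, and let $\beta=\varepsilon_0/5$. Given $\eta$, choose $\eta=\eta_N>\dots>\eta_0>0$ with $\eta_{j-1}\le\eta'(\varepsilon_j,\eta_j)$ and $\eta_0<\beta$.

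Triangulate $\R^N$ with mesh less than $\eta_0$, and keep the simplices that meet $C^\beta$ together with their faces. Let the map be the identity on the simplices contained in $C^{\eta_0}$, which cover $C$. Send every other vertex to a nearest point of $C$. Vertices move by less than $2\beta$, so adjacent vertices have images less than $\varepsilon_0$ apart. By ($*$) we can extend skeleton by skeleton, so that each $j$-simplex has an image in $C^{\eta_j}$ of diameter less than $\varepsilon_j$. Every point moves by less than $\varepsilon_N+3\beta<\varepsilon$, which proves the claim.

Let $\beta_m$ correspond to $\varepsilon=2^{-m}$, and take maps $r_m:C^{\beta_m}\to C^{\beta_{m+1}}$ as in the claim. The compositions $r_m\circ\dots\circ r_1$ converge uniformly to a retraction $C^{\beta_1}\to C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:compact}]
Let $C$ be a component of $\LO(F)$ and let $\ell\in C$. Take two small closed horizontal disks centered on $\ell$, one below and one above all members of $F$. The lines through both disks form a compact neighborhood $Q$ of $\ell$ in $\R^4$, which is as small as we like. Adding the disks to $F$ as first and last members gives a family $F'$ with $\LO(F')=\LO(F)\cap Q$. The components of $C\cap Q$ are components of $\LO(F')$, so they are nearly contractible.

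We claim that the component of $C\cap Q$ containing $\ell$ is a neighborhood of $\ell$ in $C$. This is clear if $C\subseteq Q$. Otherwise we use the boundary bumping theorem~\cite[Chapter~V]{Nad}: every component of a proper closed subset of a compact connected metric space meets the boundary of that subset. So all components of $C\cap Q$ reach $\partial Q$. By Lemma~\ref{l:null} for $F'$, only finitely many of them meet a small ball around $\ell$. They are closed, and the claim follows.

By Lemma~\ref{l:retract}, $C$ is a retract of a neighborhood, and hence of the contractible set $C_\varepsilon$ for small $\varepsilon$. So $C$ is contractible.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{t:compact} has no analogue for $d\ge4$. In fact, for $d\ge3$, \emph{every nonempty compact set $X\subset\R^{d-2}$ is homeomorphic to $\LL(F)$ for some family $F$ of $d+1$ pairwise disjoint compact convex sets in $\R^d$.} The case $d=3$ is in~\cite{CGH22}.

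To see this, replace the inequalities in~\eqref{e:K} by weak ones and $1/4$ by $1/9$, and embed $X$ in $S$ close to the origin. Apply $\varphi$ to these $d$ sets and add the set $\operatorname{conv}(X)\times\{0\}$. The image of the line $(a,v)$ meets the last set exactly when $v\in\operatorname{conv}(X)\subset D$. To meet the others it must have all $m_j\ge0$. By~\eqref{e:sum}, this forces $v\in S\cap\operatorname{conv}(X)=X$ and all $m_j=0$, which determines $a$ continuously from $v$. Conversely, these lines are transversals, as in the proof of Lemma~\ref{l:ball}.

For open sets and $n\ge d+2$, we have not determined all homotopy types of $\LO(F)$. They include those of all open subsets of $\R^{d-2}$, and by Theorem~\ref{t:torsion} there can be others. We do not know whether the fundamental group of a component is always free when $d=4$, or whether $H_1$ can have odd torsion when $d=5$.

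\end{document}
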